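\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\rs{\hat{\mathbb{C}}}
\newcommand\R{\mathbb{R}}
\newcommand\Ht{\mathbb{H}^3}
\newcommand\Hp{\mathbb{H}^2}
\newcommand\chb{{\rm Dome}(\Omega)}

\title{A length-area proof of Sullivan's convex hull theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Sullivan, every simply connected hyperbolic domain in $\rs$ admits a conformally natural $K_0$-quasiconformal map to its dome which is the identity at the boundary, where $K_0$ is universal. Bridgeman, Canary and Yarmola obtained $K_0\le 7.1695$ with the help of a computer. We give a short proof, free of numerical work, that one may take $K_0=1+5/(\pi^2-9)<6.75$.
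\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\rs=\partial\Ht$ be a simply connected hyperbolic domain. Its dome, $\chb$, is the boundary in $\Ht$ of the convex hull of $\rs-\Omega$. A map $\Omega\to\chb$ is \emph{conformally natural} if it commutes with every M\"obius transformation preserving $\Omega$. Sullivan \cite{Sul} and Epstein and Marden \cite{EM} proved that there is always a conformally natural quasiconformal map, with universally bounded dilatation, which extends to the identity on $\partial\Omega$. Epstein, Marden and Markovic \cite{EMM1,EMM2} placed the best bound between $2.1$ and $13.88$, and Bishop \cite{Bis} obtained $7.82$ for maps which need not be natural. The strongest earlier result known to us is the following.

\begin{theorem}[Bridgeman--Canary--Yarmola \cite{BCY}]\label{bcy}
Every simply connected hyperbolic domain $\Omega$ admits a conformally natural $7.1695$-quasiconformal map to $\chb$ which extends continuously to the identity on $\partial\Omega$.
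\end{theorem}

Its proof combines a bound on the bending of embedded pleated planes, an embedding criterion for pleated planes, the complex earthquakes and angle scaling maps of \cite{EMM1,EMM2}, and the numerical computation of a Riemann map. We give a proof which uses none of these and yields a smaller constant. Throughout the paper,
$$K_*=1+\frac{5}{\pi^2-9}<6.75 .$$

\begin{theorem}\label{main}
Every simply connected hyperbolic domain $\Omega\subset\rs$ admits a conformally natural $K_*$-quasiconformal homeomorphism $f:\Omega\to\chb$ which extends continuously to the identity on $\partial\Omega$.
\end{theorem}

\medskip\noindent{\em Outline of argument:}
The nearest point retraction $r:\Omega\to\chb$ is natural and is $1$-Lipschitz for the Thurston metric $\tau$. It is usually not quasiconformal, since it may collapse open sets onto bending lines. We show that this collapsing is small on average. Precisely, if $q$ is an integrable holomorphic quadratic differential on a quotient $\chb/\Gamma$, with pointwise hyperbolic norm $\phi$, then
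$$\int_{\Omega/\Gamma}\phi\circ r\;dA_\tau\le K_*\int_{\chb/\Gamma}\phi\;dA$$
(Theorem \ref{mean}). The geometric reason is that, from any point of the dome, $\Omega$ has visual area at most $4\pi$. A length-area argument then shows that an extremal quasiconformal map with the boundary values of $r$ has dilatation at most $K_*$.

The second step follows the method of Reich and Strebel \cite{RS}. It needs their main inequality for a map which is not injective, and we prove this in Section \ref{lengtharea}. Other versions for maps which are not quasiconformal appear in \cite{MM,MY,SS}. The idea of using the collapsing map and the Thurston area in energy and extremal length estimates occurs in work of Tanigawa \cite{Tan}. Luo and Wu \cite{LW} use a related area bound, for convex surfaces in the ball model, to estimate extremal lengths. From Bridgeman and Canary \cite{BC} we take the approximation by ideal polyhedra and the use of the Douady--Earle extension to get a first quasiconformal map. The results we quote without proof are classical, and none of them gives a bound on the dilatation.

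\section{The nearest point retraction and the Thurston metric}\label{background}

This section collects the facts about the dome that we need. Let $C$ be the convex hull of $E=\rs-\Omega$. Until Section \ref{derivation} we assume that $E$ does not lie in a circle, so that $C$ has interior, and we write $D=\chb=\partial C$. By a theorem of Thurston (see \cite[Section 1.12]{EM}), $D$ is isometric to $\Hp$ in its path metric $d$. We write $dA$ for its area measure and $d_3$ for distance in $\Ht$, so $d_3\le d$ on $D$.

For $x\in\Ht$, let $\sigma_x$ be the visual metric on $\rs$ seen from $x$. It is a round metric of area $4\pi$. In the upper half-space model, $\sigma_x(\infty)$ is proportional to the height of $x$. For $z\in\Omega$, the function $x\mapsto\sigma_x(z)$ attains its maximum over $C$ at a single point $r(z)\in D$. This defines the \emph{nearest point retraction} $r$ and the \emph{Thurston metric}
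$$\tau(z)=\sigma_{r(z)}(z)=\max_{x\in C}\sigma_x(z).$$
Both are conformally natural. We write $dA_\tau$ for the area measure of $\tau$.

We recall some standard properties (see \cite[Chapter 1]{EM} and \cite[Sections 2 and 3]{BC}). The map $r$ is continuous and onto, and it extends continuously by the identity on $\partial\Omega$. In particular it is proper. The plane $P_z$ through $r(z)$ orthogonal to the ray from $r(z)$ to $z$ is a support plane of $C$. This identifies $r^{-1}(p)$ with the set of support planes at $p$, so the fibers of $r$ are connected. Finally, $\tau(z)$ is the minimum at $z$ of the Poincar\'e metrics of the round disks in $\Omega$ containing $z$. If $\rho$ is the Poincar\'e metric of $\Omega$, the Schwarz lemma and the Koebe quarter theorem therefore give
\begin{equation}\label{koebe}
\rho\le\tau\le4\rho .
\end{equation}

Let $m=r_*(dA_\tau)$, a locally finite measure on $D$. The next lemma is a form of Thurston's description of $(\Omega,\tau)$ as a grafting of the dome (compare \cite{Tan}). We write $ds_\ell$ for arc length on a geodesic $\ell$.

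\begin{lemma}\label{graft}
The map $r:(\Omega,\tau)\to(D,d)$ is $1$-Lipschitz. Moreover, there is a measure $\mu$ on the set of complete geodesics of $\Ht$ which lie in $D$ such that
$$m=dA+\beta,\qquad\text{where}\quad \beta=\int ds_\ell\;d\mu(\ell).$$
\end{lemma}

\begin{proof}
Choose finite sets $E_1\subset E_2\subset\cdots$, not lying in a circle, whose union is dense in $E$. Their convex hulls $C_n$ are ideal polyhedra, which increase and exhaust the interior of $C$. Define $r_n$, $\tau_n$ and $m_n$ as above, using $C_n$ and $\rs-E_n$.

On the preimage of a face of $C_n$, the map $r_n$ is an isometry. If an edge $e$, with exterior angle $\theta_e$, is normalized to be the vertical axis, then its preimage is a sector of angle $\theta_e$. On this sector $\tau_n=|dz|/|z|$, and $r_n(z)$ is the point of $e$ at height $|z|$. So $r_n$ is $1$-Lipschitz, and
\begin{equation}\label{poly}
m_n=dA_n+\sum_e\theta_e\,ds_e ,
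\end{equation}
where $dA_n$ is area on $\partial C_n$.

On $\Omega$ we have $\tau_n\uparrow\tau$ and $r_n\to r$. Hence $r$ does not increase the lengths of paths, which is the first claim. If $z\in E-\bigcup E_n$, then $\tau_n(z)\to\infty$, so $r_n(z)$ leaves every compact set. For $\psi\in C_c(\Ht)$, the forms $\psi(r_n(z))\,\sigma_{r_n(z)}(z)^2$ are bounded by a fixed multiple of a round area form. By dominated convergence, $m_n\to m$ weakly on $\Ht$.

We also have $dA_n\to dA$ weakly. Indeed, in the Klein model the closures of the $C_n$ are converging convex bodies, and hyperbolic area is Euclidean area weighted by a continuous function of the point and the normal. Such integrals are continuous under Hausdorff convergence \cite[Section 4.2]{Sch}.

By (\ref{poly}), the measures $\sum_e\theta_e\delta_e$ on the space of geodesics of $\Ht$ are uniformly bounded on compact sets. A subsequence converges weakly to a measure $\mu$, carried by geodesics in $\partial C$. The function $\ell\mapsto\int\psi\,ds_\ell$ is continuous with compact support, so we may pass to the limit in (\ref{poly}).
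\end{proof}

\section{An upper bound on the average bending}\label{bending}

In this section we bound the average of $\beta$ against a radial kernel, and deduce our main estimate. The kernel is
$$k(x,p)=Q(\cosh d(x,p)),\qquad
Q(c)=\frac12\int_{-1}^1\frac{y\,dy}{c-y}=\frac c2\log\frac{c+1}{c-1}-1 .$$
Pairing $y$ with $-y$ shows that the Legendre function $Q$ is positive for $c>1$. We choose it because of the following identity.

\begin{lemma}\label{identity}
For all $\delta\ge0$,
$$\int_\R Q(\cosh\delta\cosh s)\,ds=\int_\R\frac{ds}{(\cosh\delta\cosh s+\sinh\delta)^2}.$$
\end{lemma}

\begin{proof}
Write $\cosh\delta=1/\sin\alpha$ and $\sinh\delta=\cot\alpha$, with $0<\alpha\le\pi/2$. We use the elementary formula
\begin{equation}\label{elem}
\int_\R\frac{ds}{\cosh s+\cos\theta}=\frac{2\theta}{\sin\theta}\qquad(0<\theta<\pi).
\end{equation}
Differentiating it at $\theta=\alpha$ shows that the right side of the lemma is
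$$\int_\R\frac{\sin^2\alpha\;ds}{(\cosh s+\cos\alpha)^2}=2(1-\alpha\cot\alpha).$$
Substituting $y\sin\alpha=\sin\theta$ in the definition of $Q$, and applying (\ref{elem}) at $\theta+\pi/2$, shows that the left side is
$$\frac1{2\sin\alpha}\int_{-\alpha}^\alpha\int_\R\frac{\sin\theta\cos\theta}{\cosh s-\sin\theta}\,ds\,d\theta
=\frac1{2\sin\alpha}\int_{-\alpha}^\alpha(\pi+2\theta)\sin\theta\,d\theta ,$$
which also equals $2(1-\alpha\cot\alpha)$.
\end{proof}

\begin{proposition}\label{visual}
For every $x\in D$,
$$\int_De^{-2d(x,p)}\,dm(p)\le4\pi\qquad\text{and}\qquad\int_Dk(x,p)\,d\beta(p)\le\frac{10\pi}3 .$$
\end{proposition}

\begin{proof}
Let $W(p)$ be the minimum of $(\sigma_x(z)/\tau(z))^2$ over $z\in r^{-1}(p)$. Since $r$ is proper, $W$ is lower semicontinuous. The $\sigma_x$-area of $\Omega$ is at most $4\pi$, so
\begin{equation}\label{fourpi}
\int_DW\,dm=\int_\Omega W\circ r\;dA_\tau\le4\pi .
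\end{equation}

Suppose that $r(z)=p$. Normalize so that $z=\infty$ and $P_z$ is the unit hemisphere, with $p$ at its top. Then $x$ lies on or below $P_z$. If $x$ has height $t$ and Euclidean norm $|x|$, then
$$\frac{\tau(z)}{\sigma_x(z)}=\frac1t=\frac{1+|x|^2}{2t}+\frac{1-|x|^2}{2t}=\cosh d_3(x,p)+\sinh d_3(x,P_z).$$
Since $p\in P_z$ and $d_3\le d$, it follows that $W(p)\ge e^{-2d(x,p)}$. This gives the first inequality, and also
\begin{equation}\label{flat}
\int_DW\,dA\ge2\pi\int_0^\infty e^{-2t}\sinh t\,dt=\frac{2\pi}3 .
\end{equation}

Now let $\ell$ be a complete geodesic of $\Ht$ lying in $D$. It is also a geodesic of $D$. Let $\delta=d(x,\ell)$, and parametrize $\ell$ by arc length $s$ from its point closest to $x$ in $D$. If $p=\ell(s)$, then $\cosh d(x,p)=\cosh\delta\cosh s$. Every support plane at $p$ contains $\ell$, so $d_3(x,P_z)\le\delta$ for all $z\in r^{-1}(p)$. Therefore
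$$W(\ell(s))\ge(\cosh\delta\cosh s+\sinh\delta)^{-2},$$
and Lemma \ref{identity} gives $\int W\,ds_\ell\ge\int k(x,\cdot)\,ds_\ell$. Integrating against $\mu$, and using Lemma \ref{graft}, (\ref{fourpi}) and (\ref{flat}), we obtain
$$\int_Dk(x,p)\,d\beta(p)\le\int_DW\,dm-\int_DW\,dA\le4\pi-\frac{2\pi}3.\qedhere$$
\end{proof}

Let $\Gamma$ be a discrete group of M\"obius transformations preserving $\Omega$. It acts on $D$ as a Fuchsian group, possibly with torsion, and preserves $dA$, $m$ and hence $\beta$. Integration over $D/\Gamma$ means integration over $D$ against a function $\eta\ge0$ with $\sum_{\gamma\in\Gamma}\eta\circ\gamma=1$. On $\Omega$ we use $\eta\circ r$. If $F\ge0$ is a $\Gamma$-invariant function on $D\times D$ and $\lambda,\lambda'$ are invariant measures, then inserting this sum gives the usual unfolding identity
\begin{equation}\label{unfold}
\int_{D/\Gamma}\int_DF(x,p)\,d\lambda(x)\,d\lambda'(p)=\int_{D/\Gamma}\int_DF(x,p)\,d\lambda'(p)\,d\lambda(x).
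\end{equation}

Let $\mathcal Q(\Gamma)$ be the space of $\Gamma$-invariant holomorphic quadratic differentials $q$ on $D$ with $\|q\|=\int_{D/\Gamma}|q|<\infty$. Given $q$, we define the function $\phi$ by $|q|=\phi\,dA$.

\begin{theorem}\label{mean}
If $q\in\mathcal Q(\Gamma)$, then
$$\int_{\Omega/\Gamma}\phi\circ r\;dA_\tau\le K_*\|q\|.$$
\end{theorem}

\begin{proof}
Given $p\in D$, identify $D$ with the unit disk so that $p=0$, and write $q=q(\zeta)\,d\zeta^2$. Then $|q(0)|=4\phi(p)$. On the circle $|\zeta|^2=y$, the mean of $|q(\zeta)|$ is at least $|q(0)|$, and $\cosh d(\zeta,0)=(1+y)/(1-y)$. Since $\int_0^1\frac{-\log y}{1-y}\,dy=\pi^2/6$, we get
\begin{align*}
\int_Dk(x,p)\phi(x)\,dA(x)&\ge4\pi\phi(p)\int_0^1\left(\frac{1+y}{2(1-y)}\log\frac1y-1\right)dy\\
&=\frac{2\pi}3(\pi^2-9)\,\phi(p).
\end{align*}
Integrate this over $p\in D/\Gamma$ against $\beta$. By (\ref{unfold}) and Proposition \ref{visual},
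$$\frac{2\pi}3(\pi^2-9)\int_{D/\Gamma}\phi\,d\beta\le\frac{10\pi}3\,\|q\| .$$
The integral in the theorem equals $\int_{D/\Gamma}\phi\,dm=\|q\|+\int_{D/\Gamma}\phi\,d\beta$, so the result follows.
\end{proof}

\section{A length-area inequality}\label{lengtharea}

We next prove the form of the Reich--Strebel inequality that we need. This section uses only that $D$ is a hyperbolic plane and that $\Gamma$ is a Fuchsian group.

A nonzero $q\in\mathcal Q(\Gamma)$ defines a singular flat metric $|q|^{1/2}$ on $D$, with norm $|\cdot|_q$ and distance $d_q$. Off the zeros of $q$ there are natural coordinates $\zeta$, in which $q=d\zeta^2$. The \emph{horizontal unit vectors} are $v=\pm\partial/\partial\xi$, where $\xi={\rm Re}\,\zeta$. We use the classical fact that, because $D$ is simply connected, every arc of a horizontal trajectory realizes the $d_q$-distance between its endpoints \cite[Section 16]{Str}.

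\begin{proposition}\label{mainineq}
Let $g:D\to D$ be a continuous map in $W^{1,2}_{\rm loc}$ which commutes with $\Gamma$, and suppose that $d(x,g(x))\le R$ for all $x$. If $q\in\mathcal Q(\Gamma)$ is nonzero, then
$$\int_{D/\Gamma}|g_*v|_q\,|q|\ge\|q\| .$$
\end{proposition}

\begin{proof}
Let $\phi^*(x)$ be the maximum of $\phi$ on the closed ball $B(x,R)$. Then
$$d_q(x,g(x))\le R\,\phi^*(x)^{1/2}.$$
By the mean value inequality, $\phi^*(x)$ is at most a constant times $\int_{B(x,R+1)}\phi\,dA$. So (\ref{unfold}) shows that $\phi^*$ is integrable on $D/\Gamma$.

Let $\Sigma$ be the set of horizontal unit vectors, a double cover of the complement of the zeros of $q$. For $v\in\Sigma$ based at $x$, let $c_v$ be the maximal horizontal trajectory with $c_v'(0)=v$, parametrized by $q$-length. Define
$$b_v(y)=\inf_t\big(t+d_q(y,c_v(t))\big)\qquad\text{and}\qquad u(v)=b_v(g(x)).$$
One may think of $u(v)$ as the distance that $g$ moves $x$ in the direction $v$. Since $d_q(x,c_v(t))=|t|$, we have $b_v(x)=0$. The function $b_v$ is therefore finite, and it is $1$-Lipschitz for $d_q$. Hence
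\begin{equation}\label{ubound}
|u(v)|\le R\,\phi^*(x)^{1/2}.
\end{equation}
The function $u$ is $\Gamma$-invariant and upper semicontinuous. Along a trajectory it satisfies
$$u(c_v'(t))=b_v\big(g(c_v(t))\big)-t .$$
In a natural coordinate, $g$ is absolutely continuous on almost every horizontal segment. So the same is true of $u$, and its derivative $Vu$ along the horizontal flow satisfies
\begin{equation}\label{uderiv}
|Vu+1|\le|g_*v|_q\qquad\text{almost everywhere.}
\end{equation}

The group $\Gamma$ acts freely on $\Sigma$. In local coordinates on the surface $\Sigma/\Gamma$, we have $V=\partial/\partial\xi$ and $|q|$ is Lebesgue measure, so we may integrate by parts. Let $\chi\ge0$ be a compactly supported Lipschitz function on $D/\Gamma$ which vanishes near the zeros of $q$. By (\ref{uderiv}),
$$2\int_{D/\Gamma}\chi\,(|g_*v|_q-1)\,|q|\ \ge\ \int_{\Sigma/\Gamma}\chi\,Vu\;|q|\ =\ -\int_{\Sigma/\Gamma}u\,V\chi\;|q| .$$
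We have $|V\chi|\le\phi^{-1/2}|\nabla\chi|$, where $\nabla$ is the hyperbolic gradient. Using (\ref{ubound}), $|q|=\phi\,dA$ and $\phi\le\phi^*$, we find that
\begin{equation}\label{cutoff}
\int_{D/\Gamma}\chi\,(|g_*v|_q-1)\,|q|\ \ge\ -R\int_{D/\Gamma}|\nabla\chi|\,\phi^*\,dA .
\end{equation}
This remains true if $\chi$ does not vanish near the zeros. Indeed, its support contains finitely many of them, and cutting $\chi$ off on their $\epsilon$-neighborhoods changes the right side by $O(\epsilon)+o(1)$. Since $D/\Gamma$ is complete, there are compactly supported functions $\chi_n\uparrow1$ with $|\nabla\chi_n|\le1/n$. Apply (\ref{cutoff}) to $\chi_n$ and let $n\to\infty$.
\end{proof}

\section{Quasiconformal bounds}\label{qc}

We now apply Theorem \ref{mean} and Proposition \ref{mainineq} to an extremal map. To know that one exists, we need a weak form of \cite[Corollary 1.3]{BC}, which follows quickly from our area bound.

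\begin{lemma}\label{qi}
The map $r:(\Omega,\rho)\to(D,d)$ is a quasi-isometry.
\end{lemma}

\begin{proof}
It is onto, and it is $4$-Lipschitz by Lemma \ref{graft} and (\ref{koebe}). For $x\in D$, the set $U=r^{-1}(B(x,1))$ is connected, since $r$ is proper with connected fibers. Its $\frac14$-neighborhood in the metric $\rho$ lies in $r^{-1}(B(x,2))$, which has $\rho$-area at most $4\pi e^4$ by (\ref{koebe}) and Proposition \ref{visual}. A connected set of diameter greater than $N$ contains the centers of $N$ disjoint balls of radius $\frac14$. So the diameter of $U$ is bounded by a universal constant $M$. Dividing a geodesic of $D$ into segments of length at most $1$, we get $d_\rho(z,z')\le M\big(d(r(z),r(z'))+1\big)$.
\end{proof}

A quasi-isometry between hyperbolic planes induces a quasisymmetric homeomorphism of their circles at infinity, which determines it up to bounded distance. Quasiconformal homeomorphisms between hyperbolic planes are quasi-isometries. Orient $D$ so that the boundary map $\partial r$ preserves orientation, and let $\mathcal F$ be the set of quasiconformal homeomorphisms $h:D\to\Omega$ with boundary map $(\partial r)^{-1}$. For each $h\in\mathcal F$, the map $r\circ h$ is at bounded distance from the identity. For each $K$, the $K$-quasiconformal members of $\mathcal F$ form a compact set.

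We quote two classical theorems. The first, due to Douady and Earle \cite{DE}, says that a quasisymmetric homeomorphism of the circle which conjugates one Fuchsian group to another has an equivariant quasiconformal extension to the disk. The second is the necessary condition for extremality (see also \cite{Ber} and \cite[Chapter 6]{Gar}).

\begin{theorem}[Hamilton \cite{Ham}, Krushkal \cite{Kru}]\label{HK}
Let $\Gamma$ be any Fuchsian group. Let $h$ be a quasiconformal homeomorphism of the disk which conjugates $\Gamma$ to a Fuchsian group, and which has least dilatation among all such maps with its boundary values. If its Beltrami coefficient $\nu$ is nonzero, then
$$\|\nu\|_\infty=\sup\left\{\Big|\int_{\Hp/\Gamma}\nu q\,\Big|\ :\ q\in\mathcal Q(\Gamma),\ \|q\|=1\right\}.$$
\end{theorem}

\begin{theorem}\label{discrete}
If $\Gamma$ is a discrete group of M\"obius transformations preserving $\Omega$, then $\mathcal F$ contains a $\Gamma$-equivariant $K_*$-quasiconformal map.
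\end{theorem}

\begin{proof}
Since $r$ is equivariant, the Douady--Earle theorem provides an equivariant member of $\mathcal F$. By compactness there is one, $h$, of least dilatation. Let $\nu$ be its Beltrami coefficient and let $\kappa=\|\nu\|_\infty$. We may assume that $\kappa>0$. Given $\epsilon>0$, Theorem \ref{HK} provides $q\in\mathcal Q(\Gamma)$ with
$$\|q\|=1\qquad\text{and}\qquad{\rm Re}\int_{D/\Gamma}\nu q\le-\kappa+\epsilon .$$

Let $L=|h_*v|_\tau$, where $v$ is a horizontal unit vector for $q$, and define $J$ by $h^*dA_\tau=J\,|q|$. Computing in a natural coordinate, we have almost everywhere
$$\frac{L^2}J=\frac{|h_\zeta+h_{\bar\zeta}|^2}{|h_\zeta|^2-|h_{\bar\zeta}|^2}
=\frac{\big|1+\nu q/|q|\big|^2}{1-|\nu|^2}
\le\frac{1+\kappa^2+2\,{\rm Re}(\nu q/|q|)}{1-\kappa^2}.$$

The map $g=r\circ h$ satisfies the hypotheses of Proposition \ref{mainineq}. Since $r$ is $1$-Lipschitz, $|g_*v|_q\le(\phi\circ g)^{1/2}L$. By Proposition \ref{mainineq} and the Cauchy--Schwarz inequality,
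$$1\le\left(\int_{D/\Gamma}(\phi\circ g)^{1/2}L\,|q|\right)^2
\le\int_{D/\Gamma}(\phi\circ g)\,J\,|q|\ \cdot\int_{D/\Gamma}\frac{L^2}J\,|q| .$$
Changing variables by $h$, the first factor equals $\int_{\Omega/\Gamma}\phi\circ r\,dA_\tau$, which is at most $K_*$ by Theorem \ref{mean}. The second factor is at most $\big((1-\kappa)^2+2\epsilon\big)/(1-\kappa^2)$. Letting $\epsilon\to0$, we conclude that
$$\frac{1+\kappa}{1-\kappa}\le K_* .\qedhere$$
\end{proof}

\section{Derivation of the main theorem}\label{derivation}

It remains to treat the domains with a flat convex hull or a non-discrete symmetry group, and to check the boundary values. Let $\Gamma$ be the group of all M\"obius transformations preserving $\Omega$.

Suppose first that $E$ lies in a circle. Then $E$ is an arc, and we may take $E=[-\infty,0]$. The hull $C$ is a half-plane, and by the usual convention $\chb$ is its double. Identify the double with $\{te^{i\theta}:t>0,\ |\theta|<\pi/2\}$, where $t$ is Euclidean distance from the origin and $\theta$ is the angle from the vertical axis, with a sign recording the side. The group $\Gamma$ consists of the maps $z\mapsto az$ and $z\mapsto a/z$ with $a>0$, and it acts on the double by the same formulas. So $f(te^{i\theta})=te^{i\theta/2}$ is natural and $2$-quasiconformal, and it extends to the identity on $E$. If $\Omega$ is a round disk, then $r$ is conformal and we take $f=r$.

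In all other cases, we claim that $\Gamma$ is the closure of an increasing union of discrete subgroups $\Gamma_n$. This is clear if $\Gamma$ is discrete. Otherwise, let $S\ne0$ be the Schwarzian derivative of a Riemann map from the upper half-plane to $\Omega$. The Riemann map identifies $\Gamma$, as a topological group, with the stabilizer of $S$ in ${\rm PSL}_2(\R)$. This stabilizer is closed and not discrete, so it contains a one-parameter subgroup. A nonzero holomorphic quadratic differential on the disk is not invariant under all rotations. So, after conjugation, the subgroup is $\{z\mapsto z+t\}$ or $\{z\mapsto e^tz\}$, and $S$ is a multiple of $dz^2$ or of $dz^2/z^2$. The full stabilizer is then
$$\{z\mapsto z+t\}_{t\in\R}\qquad\text{or}\qquad\{z\mapsto e^tz,\ z\mapsto-e^t/z\}_{t\in\R}.$$
Restricting $t$ to $2^{-n}\mathbb Z$ gives the subgroups $\Gamma_n$.

By Theorem \ref{discrete}, there are $\Gamma_n$-equivariant $K_*$-quasiconformal maps $h_n\in\mathcal F$. A subsequence converges to a $K_*$-quasiconformal map $h\in\mathcal F$. This limit commutes with every $\Gamma_n$, and therefore with $\Gamma$. So $f=h^{-1}:\Omega\to\chb$ is conformally natural and $K_*$-quasiconformal. Since $r\circ h$ is at bounded distance from the identity, $d_3(f(z),r(z))$ is bounded. As $r$ extends continuously to the identity on $\partial\Omega$, so does $f$. This proves Theorem \ref{main}, and with it Theorem \ref{bcy}. \qed

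\end{document}
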